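\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper, margin=1.2in]{geometry}

\newcommand{\V}{\mathsf{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\ZF}{{\sf ZF}}
\newcommand{\GB}{{\sf GB}}
\newcommand{\GBC}{{\sf GBC}}
\newcommand{\CH}{{\sf CH}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\nand}{{\uparrow}}
\newcommand{\Set}[2]{\{{#1}\mid{#2}\}}
\newcommand{\seq}[2]{\langle{#1}\mid{#2}\rangle}

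\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Outer models, L\'evy absoluteness and the strong inner model hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong inner model hypothesis states that every sentence with absolute parameters which holds in an inner model of a cardinal preserving outer model already holds in an inner model. Sy Friedman asked whether this is consistent once $\omega_2$ is among the parameters, in which case the continuum hypothesis fails. We give a positive answer for set theory without the power set axiom. From $n+1$ supercompact cardinals, we obtain a model of $\GBC^-$ with exactly $n$ uncountable cardinals that satisfies the hypothesis with respect to all cardinal preserving outer models, including those obtained by class forcing.

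For $\ZFC$, the same method yields the consistency of L\'evy absoluteness with parameters $\omega_1,\ldots,\omega_n$ for all $\aleph_{n+1}$-cc notions of forcing that preserve these cardinals. The problem for $\ZFC$ and arbitrary outer models remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Class forcing is the principal method for enlarging a countable transitive model of set theory without adding ordinals. Holy, Krapf, L\"ucke, Njegomir and Schlicht \cite{HKLNS} developed its theory over models $\MM=\langle M,\C\rangle$ of $\GB^-$, that is, of G\"odel-Bernays set theory without the power set axiom. They showed that much of what is familiar from set forcing can fail in this generality. A central problem of the subject is to determine how much class forcing can change. Friedman's inner model hypotheses ask for models over which class forcing, and every other method of building outer models, changes as little as possible.

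Let $\GBC^-$ denote $\GB^-$ together with the existence of a bijection between the ordinals and the universe. We consider the following notions for a countable transitive model $\MM=\langle M,\C\rangle$ of $\GBC^-$.

\begin{enumerate}
\item An \emph{outer model} of $\MM$ is a countable transitive model $\NN=\langle N,\D\rangle$ of $\GBC^-$ with the same ordinals as $\MM$ such that $M\subseteq N$ and $\C\subseteq\D$. It is \emph{cardinal preserving} if $M$ and $N$ have the same cardinals.
\item An \emph{inner model} of $\MM$ is a transitive class in $\C$ that contains all ordinals of $M$ and satisfies $\ZFC^-$.
\item A set $p\in M$ is \emph{absolute} if there is a first-order formula without parameters that has $p$ as its unique solution in every cardinal preserving outer model of $\MM$.
\item $\MM$ satisfies the \emph{strong inner model hypothesis} if for every first-order formula $\varphi$ and every absolute $p$, if $\varphi(p)$ holds in an inner model of a cardinal preserving outer model of $\MM$, then $\varphi(p)$ holds in an inner model of $\MM$.
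\item $\MM$ satisfies \emph{L\'evy absoluteness} with parameter $p$ if every $\Sigma_1$-statement about $p$ that holds in a cardinal preserving outer model of $\MM$ holds in $M$.
\end{enumerate}

Every extension of $\MM$ by a pretame notion of class forcing is an outer model (see \cite{Fr00,HKS}). The tuple $\langle\omega_1,\ldots,\omega_n\rangle$ is absolute whenever these cardinals exist, and (4) implies (5) for absolute parameters.

For models of $\ZFC$, these principles are due to Friedman \cite{Fr06}. We use the cardinal preserving formulation (compare \cite{AFHT}). Friedman, Welch and Woodin \cite{FWW} showed, from a Woodin cardinal with an inaccessible above, that the inner model hypothesis is consistent without parameters and with the single parameter $\omega_1$. Their proof codes outer models by reals and applies Turing determinacy. It cannot admit $\omega_2$ as a parameter. Indeed, the existence of an injection from $\omega_2$ into the reals is a $\Sigma_1$-statement about $\omega_2$ that can be forced by adding Cohen reals. So L\'evy absoluteness with parameter $\omega_2$ refutes $\CH$, which holds in every model of the form $L[r]$. This consequence is the main reason for the interest in the problem. To our knowledge, even the consistency of L\'evy absoluteness with parameters $\omega_1$ and $\omega_2$ has remained open, with or without the power set axiom. The exceptions are classes of forcing notions with a suitable iteration theory, such as the ccc ones (compare \cite{SV}).

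There are only countably many sentences to consider, so one would like to make them true one after another. However, an increasing $\omega$-sequence of cardinal preserving outer models need not have a cardinal preserving upper bound. For example, one can partition $\omega_1$ into countably many stationary sets and destroy one of them in each step. We will avoid iterations altogether and add witnesses for all sentences side by side.

\subsection{Arbitrary outer models}

Our main result solves the problem in the absence of the power set axiom, for any finite number of cardinals and for all absolute parameters.

\begin{theorem}\label{thm:main}
Let $n\geq1$, and suppose that there are $n+1$ supercompact cardinals. Then there is a countable transitive model of $\GBC^-$ that has exactly $n$ uncountable cardinals and satisfies the strong inner model hypothesis.
\end{theorem}

No assumption is made on how the outer models arise, and they need not preserve stationary sets. The case $n=2$ yields the following.

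\begin{corollary}
If there are three supercompact cardinals, then there is a countable transitive model $\MM$ of $\GBC^-$ in which $\omega_2$ exists and which has the following property. Every sentence with parameters $\omega_1$ and $\omega_2$ that holds in an inner model of an outer model with the same $\omega_1$ and $\omega_2$ holds in an inner model of $\MM$. In particular, $\MM$ contains an injection from $\omega_2$ into the reals. \qed
\end{corollary}

Cardinal preservation cannot be dropped in this setting. After collapsing the largest cardinal to $\omega$, every set is countable, and this is false in every inner model of $\MM$.

\subsection{Models of $\ZFC$}

In the presence of the power set axiom, we obtain L\'evy absoluteness under a chain condition. The result applies in particular to all cardinal preserving notions of forcing of size at most $\aleph_n$, whether or not they are proper.

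\begin{theorem}\label{thm:zfc}
Let $n\geq1$, and suppose that there are $n+1$ supercompact cardinals. Then the following holds in a set-generic extension. If $\varphi$ is a $\Sigma_1$-formula, and some $\aleph_{n+1}$-cc notion of forcing preserves $\omega_1,\ldots,\omega_n$ and forces $\varphi(\omega_1,\ldots,\omega_n)$, then $\varphi(\omega_1,\ldots,\omega_n)$ is true.
\end{theorem}

We do not know how to remove the chain condition. Friedman's problem in its original form, for $\ZFC$ and arbitrary outer models, is therefore not settled here.

\subsection{The method}

We call a set of ordinals \emph{safe} if its infinitary theory reflects to sufficiently many small models from the ground model, as measured by supercompactness measures. The relevant language is the quantifier-free infinitary language used in \cite[Section 5]{HKLNS}. The proofs rest on three facts.
\begin{itemize}
\item A safe set generates a model of $\GBC^-$ in which the relevant cardinals are regular (Section \ref{sec:safe}).
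\item The join of countably many mutually generic safe sets is safe (Section \ref{sec:product}).
\item There is a model such that all sets of ordinals in its cardinal preserving outer models are safe (Section \ref{sec:protect}).
\end{itemize}
In the second fact, the notions of forcing are arbitrary. In the proof of Theorem \ref{thm:main}, they collapse all cardinals in question, and we keep only the small part of the extension that is generated by the safe sets.

The small models come from Magidor's characterization of supercompactness \cite{Ma}. Lemma \ref{lem:retag} is a retagging lemma in the style of Steel \cite{St}. The use of compatibility sets in Theorem \ref{thm:product} adapts an idea from Hjorth's proof of the chain condition for products of the extender algebra \cite{Hj}. The forcing in Section \ref{sec:protect} is a variant of the club shooting forcings of \cite{BHK,AS}.

\section{The general setting}\label{sec:setting}

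\begin{notation}
The theory $\ZFC^-$ includes Collection and the well-ordering theorem. Given an ordinal $\eta$ and $A\subseteq\eta$, we let $\LL(A)$ be the two-sorted structure whose sets are the elements of $L_\eta[A]$ and whose classes are the sets definable with parameters over $\langle L_\eta[A],\in,A\rangle$.
\end{notation}

\begin{lemma}\label{lem:code}
Let $\langle N,\D\rangle$ be a transitive model of $\GBC^-$ of height $\eta$, and let $X_0,\ldots,X_k\in\D$. Then there is $A\subseteq\eta$ in $\D$ such that $L_\eta[A]=N$ and $X_0,\ldots,X_k$ are classes of $\LL(A)$.
\end{lemma}

\begin{proof}
Pull back $\in$ and $X_0,\ldots,X_k$ along a bijection from $\eta$ to $N$ in $\D$, and let $A$ code the resulting relations by G\"odel pairing. The model $L_\eta[A]$ is $L[A]$ as computed in $\langle N,\D\rangle$. It therefore satisfies $\ZFC^-$ with $A$ as a predicate, and recovers the bijection as a Mostowski collapse.
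\end{proof}

For the rest of the paper, we fix $n\geq1$ and supercompact cardinals $\kappa_1<\dots<\kappa_{n+1}$ in $\V$. We let
$$\kappa_0=\omega,\qquad\eta=\kappa_{n+1},\qquad\mu=\eta+\omega,$$
and we fix a regular cardinal $\Theta$ with $V_{\mu+\omega+\omega}\in H_\Theta$. The symbols $V_\lambda$ and $H_\Theta$ always refer to the ground model $\V$. For $1\leq l\leq n$, let $\Lambda_l$ be the set of limit ordinals strictly between $\kappa_l$ and $\kappa_{l+1}$, and let $\Lambda_{n+1}=\{\mu\}$.

\begin{definition}
Let $1\leq l\leq n+1$, and let $\lambda>\kappa_l$ be a limit ordinal. An \emph{$l$-model at $\lambda$} is an elementary submodel $X\in\V$ of $V_\lambda$ of size less than $\kappa_l$ such that $X\cap\kappa_l$ is an ordinal above $\kappa_{l-1}$, and the transitive collapse of $X$ is of the form $V_\nu$. We write $\nu_X$ for this limit ordinal $\nu$, and $\pi_X\colon V_{\nu_X}\to V_\lambda$ for the inverse of the collapse.
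\end{definition}

These models contain a trace for each of their subsets, in the following sense.

\begin{lemma}\label{lem:full}
If $X$ is an $l$-model at $\lambda$, $c\in X$, and $B\in\V$ is a subset of $c\cap X$, then there is $E\in X$ with $E\subseteq c$ and $E\cap X=B$.
\end{lemma}

\begin{proof}
The set $\pi_X^{-1}[B]$ is a subset of $\pi_X^{-1}(c)$, and hence an element of $V_{\nu_X}$. Let $E$ be its image under $\pi_X$.
\end{proof}

For $1\leq l\leq n+1$, fix a normal fine measure $W_l$ on $\Pow_{\kappa_l}(H_\Theta)$. For $\lambda\in\Lambda_l$, let $W_{l,\lambda}$ be its projection to $\Pow_{\kappa_l}(V_\lambda)$. If $j$ is the ultrapower embedding of $W_l$, then the ultrapower contains $j[V_\lambda]$ and computes $V_\lambda$ correctly. Hence $W_{l,\lambda}$ concentrates on $l$-models at $\lambda$.

We also need measures on $i$-models at levels above $\kappa_{i+1}$, and we obtain them by composition.

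\begin{definition}\label{def:measures}
Let $J=\Set{\langle i,\lambda\rangle}{1\leq i\leq l\leq n,\ \lambda\in\Lambda_l}\cup\{\langle n+1,\mu\rangle\}$. For $\langle i,\lambda\rangle\in J$ with $\lambda\in\Lambda_l$, we define an ultrafilter $U_{i,\lambda}$ on $\Pow_{\kappa_i}(V_\lambda)$ by recursion on $l$.
\begin{enumerate}
\item If $i=l$, then $U_{i,\lambda}=W_{l,\lambda}$.
\item If $i<l$, then $Z\in U_{i,\lambda}$ if and only if for $W_{l,\lambda}$-almost all $l$-models $Y$,
$$\Set{X\in\Pow_{\kappa_i}(V_{\nu_Y})}{\pi_Y[X]\in Z}\in U_{i,\nu_Y}.$$
\end{enumerate}
\end{definition}

In (2), we have $\nu_Y\in\Lambda_{l-1}$, so the definition makes sense. Moreover, $\pi_Y$ is elementary and fixes all ordinals up to $\kappa_{l-1}$. So if $X$ is an $i$-model at $\nu_Y$, then $\pi_Y[X]$ is an $i$-model at $\lambda$. It follows by induction that each $U_{i,\lambda}$ is a fine, countably complete ultrafilter that concentrates on $i$-models at $\lambda$.

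\section{Infinitary formulae and safe sets}\label{sec:safe}

We use infinitary propositional formulae about a subset of $\eta$. It is convenient to have a single connective. The atomic formulae are $v_\alpha=\langle0,\alpha\rangle$ for $\alpha<\eta$, and for a set $\Gamma$ of formulae, $\nand\Gamma=\langle1,\Gamma\rangle$ is a formula. In $\V$, let $\F_0=\emptyset$, take unions at limits, and let
$$\F_{\xi+1}=\F_\xi\cup\Set{v_\alpha}{\alpha\leq\xi,\ \alpha<\eta}\cup\Set{\nand\Gamma}{\Gamma\subseteq\F_\xi}.$$
By induction, $\F_\xi\in V_{\xi+\omega}$. Given $A\subseteq\eta$, possibly in a generic extension of $\V$, we let $A\models v_\alpha$ if $\alpha\in A$, and $A\models\nand\Gamma$ if some member of $\Gamma$ is false in $A$. Negation, conjunction and disjunction can be expressed in this language. In particular, if $\Gamma\subseteq\F_\xi$, then $\bigwedge\Gamma=\nand\{\nand\Gamma\}$ belongs to $\F_{\xi+2}$.

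\begin{definition}
Let $A\subseteq\eta$.
\begin{enumerate}
\item A set $X\in\V$ \emph{reflects $A$ at $\xi$} if the following holds for every family $\seq{\theta_b}{b\in c}\in X$ of elements of $\F_\xi$. If $A\models\theta_b$ for some $b\in c$, then $A\models\theta_b$ for some $b\in c\cap X$.
\item For $\langle i,\lambda\rangle\in J$, the set $A$ is \emph{$\langle i,\lambda\rangle$-safe} if for all $\xi<\lambda$ and all $Z\in U_{i,\lambda}$, some $X\in Z$ reflects $A$ at $\xi$.
\item $A$ is \emph{safe below $\eta$} if it is $\langle i,\lambda\rangle$-safe for all $\langle i,\lambda\rangle\in J$ with $i\leq n$. It is \emph{safe} if in addition it is $\langle n+1,\mu\rangle$-safe.
\end{enumerate}
\end{definition}

All quantifiers in this definition range over fixed sets from $\V$. Hence safety is absolute between the generic extensions of $\V$ that contain $A$.

\begin{lemma}\label{lem:bounded}
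Suppose that $A$ is safe below $\eta$, that $1\leq i\leq n$, and that $f\colon\gamma\to\kappa_i$ for some $\gamma<\kappa_i$. Suppose further that there is a family $\seq{\theta_{\alpha,\beta}}{\alpha<\gamma,\ \beta<\kappa_i}\in\V$ of elements of $\F_\eta$ such that $f(\alpha)=\beta$ if and only if $A\models\theta_{\alpha,\beta}$. Then the range of $f$ is bounded in $\kappa_i$.
\end{lemma}

\begin{proof}
As $\eta$ is regular in $\V$, all $\theta_{\alpha,\beta}$ lie in some $\F_\xi$ with $\xi<\eta$. Pick $\lambda\in\Lambda_n$ above $\xi$. By safety and fineness, there is an $i$-model $X$ at $\lambda$ that contains $\gamma$ and the given family, and reflects $A$ at $\xi$. Every $\alpha<\gamma$ is in $X$, and hence so is $\seq{\theta_{\alpha,\beta}}{\beta<\kappa_i}$. Therefore $f(\alpha)\in X\cap\kappa_i$, which is an ordinal below $\kappa_i$.
\end{proof}

The usual ramified language translates statements about $L_\eta[A]$ into formulae, uniformly in $A$. In $\V$, there is a continuous increasing sequence $\seq{\Tm_\zeta}{\zeta\leq\eta}$ of sets of \emph{terms}, with $\Tm_\zeta\in V_\eta$ for $\zeta<\eta$. A new term in $\Tm_{\zeta+1}$ is a first-order formula with parameters from $\Tm_\zeta$, understood as a definition over the $\zeta$-th level. Each $A\subseteq\eta$ yields a valuation $t\mapsto t^A$ that maps $\Tm_\zeta$ onto $L_\zeta[A]$, and each ordinal below $\eta$ has a term whose value does not depend on $A$.

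By recursion on $\zeta$, we replace quantifiers over $L_\zeta[A]$ by conjunctions and disjunctions over $\Tm_\zeta$. This shows that every $\Delta_0$-statement about the values of given terms, with $A$ as a predicate, is expressed by a formula in $\F_\eta$. Unbounded quantifiers are replaced in the same way, using $\Tm_\eta$. For each first-order formula $\varphi$, we thus obtain some $\xi<\mu$ and a map $\vec t\mapsto[\varphi(\vec t\,)]$ in $V_\mu$, with values in $\F_\xi$, such that for all $A$,
$$A\models[\varphi(\vec t\,)]\quad\Longleftrightarrow\quad\langle L_\eta[A],\in,A\rangle\models\varphi(\vec t^{\,A}).$$

\begin{lemma}\label{lem:model}
If $A$ is safe, then $\LL(A)$ is a model of $\GBC^-$ in which $\kappa_1,\ldots,\kappa_n$ are regular.
\end{lemma}

\begin{proof}
Regularity follows from Lemma \ref{lem:bounded}, since every function in $L_\eta[A]$ is the value of a term.

Let $\Phi$ be a finite set of first-order formulae that is closed under subformulae, and let $\zeta<\eta$. Choose $\xi<\mu$ such that $\F_\xi$ contains all $[\varphi(\vec t\,)]$ with $\varphi\in\Phi$. Let $Y$ be an $(n+1)$-model at $\mu$ that reflects $A$ at $\xi$ and contains $\zeta$, the sequence of sets of terms, and the translation maps for the formulae in $\Phi$. Then $\delta=Y\cap\eta$ is a limit ordinal above $\zeta$, and $Y\cap\Tm_\eta=\Tm_\delta$.

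Suppose that $\varphi\in\Phi$, that $\vec t$ is a tuple from $\Tm_\delta$, and that $\exists y\,\varphi(\vec t^{\,A},y)$ holds in $\langle L_\eta[A],\in,A\rangle$. The family $\seq{[\varphi(\vec t,u)]}{u\in\Tm_\eta}$ is in $Y$ and has a true member. So there is a witness of the form $u^A$ with $u\in\Tm_\delta$. By the Tarski-Vaught criterion, the formulae in $\Phi$ are absolute between $\langle L_\delta[A],\in,A\cap\delta\rangle$ and $\langle L_\eta[A],\in,A\rangle$.

This reflection principle implies Separation and Collection with $A$ as a predicate. The remaining set axioms and class comprehension are clear, and the canonical well-order of $L_\eta[A]$ provides the required bijection.
\end{proof}

\section{The product theorem}\label{sec:product}

In this section, we fix a sequence $\seq{\QQ_k}{k<\omega}\in\V$ of arbitrary notions of set forcing, together with $\QQ_k$-names $\dot A_k$ for subsets of $\eta$. Let $\PP=\prod_{k<\omega}\QQ_k$ be the product with full support, and let $\dot A$ be a $\PP$-name for the \emph{join}
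$$\Set{\omega\cdot\alpha+k}{k<\omega,\ \alpha\in\dot A_k}.$$

\begin{notation}
We say that $q\in\QQ_k$ forces a formula $\theta$ if it forces $\dot A_k\models\theta$, and that $p\in\PP$ forces $\theta$ if it forces $\dot A\models\theta$. For $q\in\QQ_k$, we let $\Th_\xi(q)$ be the set of all $\theta\in\F_\xi$ that are forced by $q$.
\end{notation}

The first step is to show that what a condition forces about the join at a given level depends only on what its coordinates force at that level. This is independent of the size of the $\QQ_k$.

\begin{lemma}\label{lem:retag}
Let $p,q\in\PP$ be such that $\Th_\xi(p(k))\subseteq\Th_\xi(q(k))$ for all $k<\omega$. If $p$ forces $\psi\in\F_\xi$, then so does $q$.
\end{lemma}

\begin{proof}
We argue by induction on $\xi$. The limit case is immediate. So assume the lemma for $\xi$, assume its hypothesis for $\xi+1$, and let $\psi\in\F_{\xi+1}\setminus\F_\xi$ be forced by $p$.

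If $\psi=v_\beta$ with $\beta=\omega\cdot\alpha+k$, then $p(k)$ forces $v_\alpha$. Since $\alpha\leq\beta$, we have $v_\alpha\in\F_{\xi+1}$. So $q(k)$ forces $v_\alpha$, and $q$ forces $\psi$.

Now let $\psi=\nand\Gamma$ with $\Gamma\subseteq\F_\xi$, and suppose that $q$ does not force $\psi$. Then some $q'\leq q$ forces all members of $\Gamma$. Let $s_k=\Th_\xi(q'(k))$. The condition $q(k)$ does not force $\nand s_k\in\F_{\xi+1}$, and hence neither does $p(k)$. So there is $p'(k)\leq p(k)$ that forces all members of $s_k$. This defines a condition $p'\leq p$, because $\PP$ has full support. By the inductive hypothesis, applied to $q'$ and $p'$, the condition $p'$ forces all members of $\Gamma$. This contradicts the assumption that $p$ forces $\psi$.
\end{proof}

\begin{theorem}\label{thm:product}
Let $\langle i,\lambda\rangle\in J$. If each $\QQ_k$ forces that $\dot A_k$ is $\langle i,\lambda\rangle$-safe, then $\PP$ forces that $\dot A$ is $\langle i,\lambda\rangle$-safe.
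\end{theorem}

\begin{proof}
Let $p\in\PP$, $\xi<\lambda$ and $Z\in U_{i,\lambda}$. We will find $X\in Z$ and $p^*\leq p$ which forces that $X$ reflects $\dot A$ at $\xi$.

Let $S$ be the set of all $\omega$-sequences of subsets of $\F_\xi$. Let $R$ be the set of all pairs $\langle\psi,s\rangle\in\F_\xi\times S$ such that $\psi$ is forced by every $q\in\PP$ with $s(k)\subseteq\Th_\xi(q(k))$ for all $k$. Both $S$ and $R$ are elements of $V_\lambda$, since $\lambda$ is a limit ordinal.

For $k<\omega$, let $Z_k$ be the set of all $X\in\Pow_{\kappa_i}(V_\lambda)$ such that some extension of $p(k)$ forces that $X$ reflects $\dot A_k$ at $\xi+2$. Then $p(k)$ forces that no $X$ in the complement of $Z_k$ reflects $\dot A_k$ at $\xi+2$. Since $\dot A_k$ is forced to be $\langle i,\lambda\rangle$-safe, this complement is not in $U_{i,\lambda}$, and so $Z_k\in U_{i,\lambda}$. By countable completeness and fineness, there is an $i$-model $X\in Z\cap\bigcap_kZ_k$ with $S,R\in X$. Choose $p^*\leq p$ such that each $p^*(k)$ forces that $X$ reflects $\dot A_k$ at $\xi+2$.

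Let $\seq{\psi_b}{b\in c}\in X$ be a family of elements of $\F_\xi$, and suppose that $r\leq p^*$ forces $\psi_a$ for some $a\in c$. It suffices to find $r'\leq r$ and $b\in c\cap X$ such that $r'$ forces $\psi_b$. Define $t\in S$ by $t(k)=\Th_\xi(r(k))$. Then $\langle\psi_a,t\rangle\in R$ by Lemma \ref{lem:retag}. Let
$$B=\Set{\langle k,s\rangle\in\omega\times(S\cap X)}{\text{some extension of $r(k)$ forces all members of $s(k)$}}.$$
By Lemma \ref{lem:full}, there is $E\in X$ with $E\subseteq\omega\times S$ and $E\cap X=B$.

\begin{claim*}
$\langle k,t\rangle\in E$ for every $k<\omega$.
\end{claim*}

\begin{proof}
Suppose that $\langle k,t\rangle\notin E$. The family
$$\textstyle\seq{\bigwedge s(k)}{s\in S,\ \langle k,s\rangle\notin E}$$
belongs to $X$ and consists of elements of $\F_{\xi+2}$, and $r(k)$ forces its member with index $t$. Since $r(k)$ also forces that $X$ reflects $\dot A_k$ at $\xi+2$, some extension of $r(k)$ forces $\bigwedge s(k)$ for some $s\in S\cap X$ with $\langle k,s\rangle\notin E$. But then $\langle k,s\rangle\in B\subseteq E$, a contradiction.
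\end{proof}

By the claim, $a$ and $t$ witness the following statement in $V_\lambda$: there are $b\in c$ and $s\in S$ such that $\langle\psi_b,s\rangle\in R$ and $\langle k,s\rangle\in E$ for all $k$. All parameters of this statement are in $X$, so we can find such $b$ and $s$ in $X$. Then $\langle k,s\rangle\in E\cap X=B$ for all $k$. Pick $r'(k)\leq r(k)$ that forces all members of $s(k)$. Since $\langle\psi_b,s\rangle\in R$, the resulting condition $r'\leq r$ forces $\psi_b$.
\end{proof}

\section{Safety in all outer models}\label{sec:protect}

We now turn $\kappa_1,\ldots,\kappa_{n+1}$ into $\omega_1,\ldots,\omega_{n+1}$. We do this in such a way that the sets in our measures cannot be made nonstationary without collapsing a cardinal. For $1\leq l\leq n+1$ and $\lambda\in\Lambda_l$, define in $\V$
$$T_{l,\lambda}=\Set{Y\in\Pow_{\kappa_l}(V_{\lambda+\omega})}{Y\cap V_\lambda\in Z\text{ for all }Z\in Y\cap W_{l,\lambda}}.$$
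By normality, $W_l$-almost all $Y\prec H_\Theta$ satisfy
\begin{equation}\label{eq:typical}
Y\cap V_{\lambda+\omega}\in T_{l,\lambda}\quad\text{for all }\lambda\in Y\cap\Lambda_l.
\end{equation}
Moreover, $W_l$-almost all $Y$ are closed under $\kappa_{l-1}$-sequences and have the property that $Y\cap\kappa_l$ is an ordinal above $\kappa_{l-1}$.

\begin{definition}
Work in a generic extension of $\V$ in which $\kappa_j=\omega_j$ for all $j\leq l$, and let $\lambda\in\Lambda_l$.
\begin{enumerate}
\item A continuous, weakly increasing sequence of subsets $Y_\alpha$ of $V_{\lambda+\omega}$ of size less than $\kappa_l$ is \emph{typical} if $Y_\alpha\in T_{l,\lambda}$ whenever $\cof(\alpha)=\kappa_{l-1}$.
\item A \emph{$\lambda$-filtration} is a typical sequence of length $\kappa_l$ with union $V_{\lambda+\omega}$.
\item $\Ss_\lambda$ is the set of typical sequences of successor length less than $\kappa_l$, ordered by end-extension.
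\end{enumerate}
\end{definition}

We define a finite iteration. Let $\BB_0=\Col(\omega,{<}\kappa_1)$. For $1\leq l\leq n+1$, let $\BB_l$ be the product of the $\Ss_\lambda$ for $\lambda\in\Lambda_l$, with supports of size less than $\kappa_l$, as computed in the extension by $\BB_0*\dots*\BB_{l-1}$. The next lemma shows that this is well defined.

\begin{lemma}\label{lem:base}
Let $1\leq l\leq n+1$.
\begin{enumerate}
\item The iteration $\BB_0*\dots*\BB_{l-1}$ has size $\kappa_l$, satisfies the $\kappa_l$-cc, and forces $\kappa_j=\omega_j$ for all $j\leq l$.
\item Over an extension by this iteration, $\BB_l$ adds no new $\kappa_{l-1}$-sequences of ordinals, and it adds a $\lambda$-filtration for every $\lambda\in\Lambda_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $l$. For $l=1$, statement (1) is standard. Assume (1) for $l$, let $H$ be generic for $\BB_0*\dots*\BB_{l-1}$, and work in $\V[H]$.

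By the $\kappa_l$-cc, every subset of $V_{\lambda+\omega}$ of size less than $\kappa_l$ is covered by such a set from $\V$, and hence by an element of $T_{l,\lambda}$. We can extend a condition in $\Ss_\lambda$ by repeating a sufficiently large element of $T_{l,\lambda}$. So it is dense to cover any given element of $V_{\lambda+\omega}$, and to exceed any given length below $\kappa_l$. Furthermore, a descending sequence in $\BB_l$ of length less than $\kappa_{l-1}$ has a lower bound. It is obtained by taking unions and adding a top element where necessary, since no requirement is made at indices of cofinality less than $\kappa_{l-1}$.

Let $p\in\BB_l$, and let $\vec D$ be a $\kappa_{l-1}$-sequence of dense open subsets of $\BB_l$. In $\V$, choose $Y\prec H_\Theta$ of size less than $\kappa_l$ with the following properties. It satisfies \eqref{eq:typical} and is closed under $\kappa_{l-1}$-sequences, the set $\delta=Y\cap\kappa_l$ is an ordinal above $\kappa_{l-1}$, and $Y$ contains the iteration and names for $p$ and $\vec D$. By the $\kappa_l$-cc, we have $Y[H]\cap\V=Y$.

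The model $Y[H]$ is closed under sequences of length less than $\kappa_{l-1}$. This is trivial for $l=1$. For $l\geq2$, it suffices to consider such a sequence of elements of $Y$. By (2) for $l-1$, it lies in the extension by $\BB_0*\dots*\BB_{l-2}$. That forcing has size $\kappa_{l-1}$ and is contained in $Y$. So the sequence has a name that is a subset of $Y$ of size at most $\kappa_{l-1}$, and this name is an element of $Y$.

Since $Y[H]$ has size $\kappa_{l-1}$, we can now build a descending $\kappa_{l-1}$-sequence of conditions in $Y[H]$, starting with $p$, that meets all dense open sets in $Y[H]$. The union of their supports is $Y\cap\Lambda_l$. At each coordinate $\lambda$ in this set, their union is a typical sequence of length $\delta$ with union $Y\cap V_{\lambda+\omega}$. By \eqref{eq:typical}, placing $Y\cap V_{\lambda+\omega}$ on top at each such coordinate yields a condition. It extends $p$ and lies in all sets from $\vec D$. Together with the density facts above, this proves (2).

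Finally, let $l\leq n$. The cardinal $\kappa_{l+1}$ is inaccessible in $\V[H]$, and each factor of $\BB_l$ has size less than $\kappa_{l+1}$. So $\BB_l$ has size $\kappa_{l+1}$, and it satisfies the $\kappa_{l+1}$-cc by the $\Delta$-system lemma. By (2), it preserves $\kappa_1,\ldots,\kappa_l$ and collapses every $\lambda\in\Lambda_l$ to $\kappa_l$. This proves (1) for $l+1$.
\end{proof}

\begin{notation}
Let $\BB=\BB_0*\dots*\BB_n$ and $\BB^+=\BB*\BB_{n+1}$. Given a $\BB$-generic filter $G$ over $\V$, let $N_G$ denote $H_\eta$ as computed in $\V[G]$.
\end{notation}

The infinite cardinals of $N_G$ are $\kappa_0,\ldots,\kappa_n$. This model includes $V_\eta$, contains a $\lambda$-filtration for every $\lambda\in\Lambda_1\cup\dots\cup\Lambda_n$, and has size $\eta$ in $\V[G]$. It is not changed by forcing with $\BB_{n+1}$. The next two lemmas apply in any generic extension of $\V$ that contains the relevant filters.

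\begin{lemma}\label{lem:below}
Let $N\supseteq N_G$ be a transitive model of $\ZFC^-$ in which $\kappa_1,\ldots,\kappa_n$ are cardinals. If $A\subseteq\eta$ and $A\cap\xi\in N$ for all $\xi<\eta$, then $A$ is safe below $\eta$.
\end{lemma}

\begin{proof}
Note that $\kappa_l=\omega_l$ in $N$ for $l\leq n$. We first prove the following.

\begin{claim*}
If $1\leq i\leq l\leq n$, $\lambda\in\Lambda_l$, $Z\in U_{i,\lambda}$, and $F\colon V_\lambda\to V_\lambda$ is in $N$, then some $X\in Z$ is closed under $F$.
\end{claim*}

\begin{proof}
Suppose first that $i=l$, and let $\seq{Y_\alpha}{\alpha<\kappa_l}\in N_G$ be a $\lambda$-filtration. Since $\kappa_l$ is regular in $N$, this model contains a club of ordinals $\alpha<\kappa_l$ such that $Z\in Y_\alpha$ and $Y_\alpha\cap V_\lambda$ is closed under $F$. Pick $\alpha$ in this club whose cofinality in $N$ is $\kappa_{l-1}$. The cofinality of $\alpha$ in $N_G$ is a cardinal that is at least $\kappa_{l-1}$ and less than $\kappa_l$, so it equals $\kappa_{l-1}$. Thus $Y_\alpha\in T_{l,\lambda}$, and $X=Y_\alpha\cap V_\lambda$ is in $Z$.

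For $i<l$, we use induction on $l$. By the first case and Definition \ref{def:measures}, there is an $l$-model $Y$ at $\lambda$ that is closed under $F$ and for which
$$\bar Z=\Set{\bar X\in\Pow_{\kappa_i}(V_{\nu_Y})}{\pi_Y[\bar X]\in Z}\in U_{i,\nu_Y}.$$
We have $\pi_Y\in V_\eta\subseteq N$ and $\nu_Y\in\Lambda_{l-1}$. By the inductive hypothesis, some $\bar X\in\bar Z$ is closed under $\pi_Y^{-1}\circ F\circ\pi_Y$. Let $X=\pi_Y[\bar X]$.
\end{proof}

Now let $\langle i,\lambda\rangle\in J$ with $i\leq n$, and let $\xi<\lambda$. Since $\F_\xi$ and $A\cap\xi$ are in $N$, so is the set of formulae in $\F_\xi$ that are true in $A$. Hence $N$ contains a function $F\colon V_\lambda\to V_\lambda$ that maps every family of elements of $\F_\xi$ with a true member to the index of a true member. Any set closed under $F$ reflects $A$ at $\xi$, so the claim completes the proof.
\end{proof}

To deal with $\eta$ itself, we use a class that codes the last filtration.

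\begin{lemma}\label{lem:top}
Let $G*G'$ be $\BB^+$-generic over $\V$. There is $A_0\subseteq\eta$ in $\V[G*G']$ such that the following hold for every transitive model $\langle N,\D\rangle$ of $\GBC^-$ of height $\eta$ with $A_0\in\D$.
\begin{enumerate}
\item $N_G\subseteq N$.
\item If $\kappa_1,\ldots,\kappa_n$ are cardinals in $N$, then every $A\subseteq\eta$ in $\D$ is safe.
\end{enumerate}
Moreover, $A_0$ and $\emptyset$ are safe.
\end{lemma}

\begin{proof}
Work in $\V[G*G']$, where $\eta$ is regular and there is a $\mu$-filtration $\seq{Y_\alpha}{\alpha<\eta}$. Choose a bijection $e\colon\eta\to V_{\mu+\omega}$ and a club $C\subseteq\eta$ such that $e[\alpha]=Y_\alpha$ for all $\alpha\in C$. Let $E=\Set{\langle\alpha,\beta\rangle}{e(\alpha)\in e(\beta)}$, and let $E'$ be a relation on $\eta$ with $\langle\eta,E'\rangle\cong\langle N_G,\in\rangle$. Let $A_0$ code $C$, $E$ and $E'$.

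Let $\langle N,\D\rangle$ be as in the statement. Every ordinal has only boundedly many hereditary $E'$-predecessors, so the Mostowski collapse of $E'$ can be carried out in $\langle N,\D\rangle$. This proves (1). For the same reason, the restriction of $e$ to $e^{-1}[V_\eta]$ is in $\D$.

For (2), let $A\subseteq\eta$ be in $\D$. By Lemma \ref{lem:below}, $A$ is safe below $\eta$. For $\xi<\mu$, let
$$\mathrm{Tr}_\xi=\Set{\alpha<\eta}{e(\alpha)\in\F_\xi\text{ and }A\models e(\alpha)}.$$
If $\xi\leq\eta$, then $\mathrm{Tr}_\xi\in\D$, because $\F_\eta\subseteq V_\eta\subseteq N$ and truth for these formulae is defined by a set-like recursion with parameter $A$. For $k<\omega$, the class $\mathrm{Tr}_{\eta+k+1}$ is first-order definable from $\mathrm{Tr}_{\eta+k}$, $E$ and ordinal parameters. Hence $\mathrm{Tr}_\xi\in\D$ for every $\xi<\mu$.

Fix $\xi<\mu$ and $Z\in U_{n+1,\mu}$. Using $E$ and $\mathrm{Tr}_\xi$, we find $F\colon\eta\to\eta$ in $\D$ with the following property. Whenever $e(\alpha)\in V_\mu$ is a family of elements of $\F_\xi$ with a true member, $e(F(\alpha))$ is the index of a true member. The elements of $C$ above $e^{-1}(Z)$ that are closed under $F$ form a closed unbounded class in $\D$. Pick $\delta$ in this class of cofinality $\kappa_n$ in $N$. Then $\delta$ also has cofinality $\kappa_n$ in $N_G$, and so $e[\delta]=Y_\delta\in T_{n+1,\mu}$. Since $Z\in e[\delta]$, the set $e[\delta]\cap V_\mu$ belongs to $Z$. It reflects $A$ at $\xi$ by the choice of $F$.

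For the last statement, apply (2) to $N_G$ together with all of its subsets in $\V[G*G']$.
\end{proof}

\section{The strong inner model hypothesis}\label{sec:simh}

An absolute parameter is not known before the model has been built. We therefore work with its definition, and make the absoluteness of this definition part of what has to be witnessed.

\begin{definition}
Work in a generic extension in which $H_\Theta$ is countable, and let $\varphi$ and $\psi$ be first-order formulae with one free variable. A set $A\subseteq\eta$ is a \emph{witness for $\langle\varphi,\psi\rangle$} if $A$ is safe, the infinite cardinals of $L_\eta[A]$ are $\kappa_0,\ldots,\kappa_n$, and there is $p\in L_\eta[A]$ such that
\begin{enumerate}
\item $p$ is the unique solution of $\psi$ in every cardinal preserving outer model of $\LL(A)$, and
\item $\varphi(p)$ holds in an inner model of $\LL(A)$.
\end{enumerate}
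\end{definition}

Fix a real that codes $H_\Theta$ together with the system of measures $U_{i,\lambda}$. Relative to this real, safety and (2) are Borel conditions on $A$ and $p$. Condition (1) is $\Pi^1_1$, since a model of $\GBC^-$ whose ordinals are isomorphic to $\eta$ is well-founded. Thus being a witness is absolute, and the existence of a witness is a $\Sigma^1_2$-statement.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\QQ_0=\BB^+$, and let $\dot A_0$ be a name for a set as in Lemma \ref{lem:top}. Let $\seq{\langle\varphi_k,\psi_k\rangle}{1\leq k<\omega}$ enumerate all pairs of formulae with one free variable, and let $\QQ_k=\Col(\omega,H_\Theta)$ for $k\geq1$. By homogeneity, the trivial condition of $\QQ_k$ decides whether there is a witness for $\langle\varphi_k,\psi_k\rangle$. If there is one, let $\dot A_k$ be a name for a witness. Otherwise, let $\dot A_k$ be a name for $\emptyset$. Every $\dot A_k$ is forced to be safe.

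Let $K$ be generic over $\V$ for $\prod_{k<\omega}\QQ_k$, with projections $K_k$, and work in $\V[K]$. Let $A_k$ be the value of $\dot A_k$, and let $A$ be the join of these sets. By Theorem \ref{thm:product}, $A$ is safe. By Lemma \ref{lem:model}, $\MM=\LL(A)$ is a countable transitive model of $\GBC^-$ in which $\kappa_1,\ldots,\kappa_n$ are regular. Each $A_k$ is a class of $\MM$. So Lemma \ref{lem:top}(1) shows that $\MM$ has no other uncountable cardinals.

Suppose that $p$ is absolute for $\MM$, as witnessed by $\psi$. Suppose further that $\varphi(p)$ holds in an inner model $I$ of a cardinal preserving outer model $\langle N,\D\rangle$ of $\MM$. Let $k$ be such that $\langle\varphi,\psi\rangle=\langle\varphi_k,\psi_k\rangle$. By Lemma \ref{lem:code}, there is $A'\subseteq\eta$ in $\D$ such that $L_\eta[A']=N$ and both $A$ and $I$ are classes of $\LL(A')$. Since $A_0\in\D$, the set $A'$ is safe by Lemma \ref{lem:top}(2). Moreover, $\LL(A')$ is a cardinal preserving outer model of $\MM$, and hence so are all of its own cardinal preserving outer models. It follows that $A'$ is a witness for $\langle\varphi,\psi\rangle$.

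By Shoenfield absoluteness, there is a witness for $\langle\varphi,\psi\rangle$ in $\V[K_k]$. So $A_k$ is such a witness, both in $\V[K_k]$ and in $\V[K]$. Let $p'$ be the corresponding element of $L_\eta[A_k]$. Now $\MM$ is a cardinal preserving outer model of $\LL(A_k)$, so $p'$ is the unique solution of $\psi$ in $\MM$. Hence $p'=p$. Therefore $\varphi(p)$ holds in an inner model of $\LL(A_k)$, and this is also an inner model of $\MM$.

We have shown that a model as required exists in $\V[K]$. For a real coding $\MM$, each instance of the strong inner model hypothesis is a Boolean combination of $\Sigma^1_1$-statements, uniformly in the instance. So the existence of such a model is a $\Sigma^1_2$-statement, and it holds in $\V$ by Shoenfield absoluteness.
\end{proof}

\section{L\'evy absoluteness in $\ZFC$}\label{sec:zfc}

In order to retain the power set axiom, we keep the whole generic extension rather than a part of it. We therefore need the generic filters themselves to be safe.

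\begin{definition}
A notion of forcing in $\V$ is \emph{safe} if it has size less than $\eta$ and forces that every bounded subset of $\eta$ is safe below $\eta$.
\end{definition}

\begin{lemma}\label{lem:safeproduct}
The full support product of countably many safe notions of forcing preserves the regularity of $\kappa_1,\ldots,\kappa_n$.
\end{lemma}

\begin{proof}
The trivial forcing is safe by Lemma \ref{lem:below}, so we may assume that the factors are $\QQ_k$ for $k<\omega$. We may also assume that the domain of each $\QQ_k$ is an ordinal below $\eta$. Let $\dot A_k$ be the canonical name for the generic filter on $\QQ_k$. By Theorem \ref{thm:product}, the join $\dot A$ is forced to be safe below $\eta$. If $\dot f$ is a name for a function from some $\gamma<\kappa_i$ to $\kappa_i$, then $\dot f(\alpha)=\beta$ is expressed by the formula
$$\bigvee\Big\{\bigwedge_{k<\omega}v_{\omega\cdot p(k)+k}\ \Big|\ p\Vdash\dot f(\check\alpha)=\check\beta\Big\},$$
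which lies in $\F_\eta$. Now apply Lemma \ref{lem:bounded}.
\end{proof}

The following fact is well known, and we include its short proof.

\begin{lemma}\label{lem:small}
If $\CC$ is a complete Boolean algebra with the $\eta$-cc that is completely generated by a set $g$ of size less than $\eta$, then $|\CC|<\eta$.
\end{lemma}

\begin{proof}
By the chain condition, every subset $D$ of $\CC$ has a subset $D_0$ of size less than $\eta$ with the same supremum. Hence $|\CC|\leq\eta$. Let $j$ be the ultrapower embedding of a normal measure on $\eta$. Then $j[\CC]$ belongs to the ultrapower, and it is a subalgebra of $j(\CC)$ that includes $j(g)=j[g]$. For $D$ and $D_0$ as above, $j(\sup D)=\sup j[D_0]$ is an upper bound of $j[D]$, and so it is the supremum of $j[D]$. Thus $j[\CC]$ is a complete subalgebra, and it equals $j(\CC)$. So $j(\CC)$ has size less than $j(\eta)$ in the ultrapower, and the lemma follows by elementarity.
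\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zfc}]
Let $\vec\kappa=\langle\kappa_1,\ldots,\kappa_n\rangle$, and let $\Phi$ be the set of all $\Sigma_1$-formulae $\varphi$ such that some safe notion of forcing $\QQ_\varphi$ forces $\varphi(\vec\kappa)$. Let $\QQ$ be the full support product of one such $\QQ_\varphi$ for each $\varphi\in\Phi$. Then $|\QQ|<\eta$, so $\BB\times\QQ$ satisfies the $\eta$-cc. Let $G\times H$ be generic for this product, and let $\V'=\V[G\times H]$. By upward absoluteness, $\varphi(\vec\kappa)$ holds in $\V'$ for every $\varphi\in\Phi$.

For $\lambda\in\Lambda_n$, let $\BB^\lambda$ be the complete subforcing of $\BB$ in which the last iterand is restricted to the coordinates below $\lambda$. It has size less than $\eta$. Every extension by $\BB^\lambda$ is contained in an extension by $\BB$, so $\BB^\lambda$ is safe by Lemma \ref{lem:below}. By the $\eta$-cc, every function in $\V'$ between ordinals up to $\kappa_n$ is added by $\BB^\lambda\times\QQ$ for some $\lambda$. Hence $\kappa_1,\ldots,\kappa_n$ are regular in $\V'$ by Lemma \ref{lem:safeproduct}. It follows that $\kappa_l=\omega_l$ in $\V'$ for all $l\leq n+1$.

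Suppose that $\RR\in\V'$ satisfies the $\eta$-cc, preserves $\kappa_1,\ldots,\kappa_n$, and forces $\varphi(\vec\kappa)$, where $\varphi$ is a $\Sigma_1$-formula. Let $h$ be $\RR$-generic over $\V'$. In $\V'[h]$, the statement $\varphi(\vec\kappa)$ holds in a transitive set of size $\kappa_n$, and this set is coded by some $w\subseteq\kappa_n$.

The model $\V'[h]$ is a generic extension of $\V$ by a complete Boolean algebra with the $\eta$-cc. Fix a name $\dot w$ for $w$, and let $\CC$ be the complete subalgebra generated by the Boolean values of the statements $\check\alpha\in\dot w$ for $\alpha<\kappa_n$. By Lemma \ref{lem:small}, we have $|\CC|<\eta$. Let $G_\CC$ be the induced $\CC$-generic filter. Since $w\in\V[G_\CC]$, the statement $\varphi(\vec\kappa)$ holds in $\V[G_\CC]$. By Lemma \ref{lem:below}, applied to $N=\V'[h]$, every bounded subset of $\eta$ in $\V[G_\CC]$ is safe below $\eta$. Some $b\in G_\CC$ forces both of these facts. Then the restriction of $\CC$ below $b$ is safe and forces $\varphi(\vec\kappa)$. So $\varphi\in\Phi$, and $\varphi(\vec\kappa)$ holds in $\V'$.
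\end{proof}

\section{Open Questions}

The proof of Lemma \ref{lem:below} descends from each cardinal to its predecessor, and it does not pass a singular cardinal. This is why the model in Theorem \ref{thm:main} has only finitely many cardinals, and why a chain condition appears in Theorem \ref{thm:zfc}.

\begin{question}
Is there a model of $\GBC^-$ in which $\aleph_\omega$ exists and the strong inner model hypothesis holds?
\end{question}

For $\ZFC$, the following two cases of Friedman's problem remain.

\begin{question}
\begin{enumerate}
\item Is L\'evy absoluteness with parameters $\omega_1$ and $\omega_2$ consistent for all notions of set forcing that preserve these cardinals?
\item Is the strong inner model hypothesis with parameters $\omega_1$ and $\omega_2$ consistent for models of $\ZFC$?
\end{enumerate}
\end{question}

Supercompactness enters our proofs through Lemma \ref{lem:full} and the measures of Definition \ref{def:measures}. We have no lower bounds.

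\begin{question}
What is the consistency strength of the conclusions of Theorems \ref{thm:main} and \ref{thm:zfc} for $n=2$?
\end{question}

\end{document}
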